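\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ty}[1]{\mathsf{#1}}

\title{The Complexity of Optimal Alphabetic Trees\\ with More Than Two Children}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An alphabetic tree stores $n$ weighted items at its leaves in a prescribed order, and is optimal if it minimizes the weighted depth. With two children per node, the Hu--Tucker algorithm finds an optimal tree in time $O(n\lg n)$. With $t\geq 3$ children, neither that algorithm nor Knuth's speed-up carries over, and the classic dynamic program is cubic. For every fixed $t\geq 3$ we give an $O(n^2)$ algorithm. We also show that the problem can be solved in truly subquadratic time if and only if $(\min,+)$ convolution can. The algorithm rests on a weight density bound for the optimal tree, and the converse on a choice of weights that makes a prescribed family of trees optimal.
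\end{abstract}

\section{Introduction}

\subsection{Alphabetic trees}

A \emph{$t$-ary alphabetic tree} is an ordered rooted tree whose leaves are the items $1,\ldots,n$ from left to right, and whose internal nodes each have between $2$ and $t$ children. It can be read as a static search tree with all data at the leaves, or as an order-preserving prefix code over $t$ letters. Given the frequencies of the items, we want the tree that makes the average search shortest. Throughout, $t\geq 3$ is a constant.

\subsection{Notation and definitions}

Item $i$ has a weight $w_i>0$, and $w(V)$ is the total weight of a set $V$ of items. If $d_T(i)$ is the depth of leaf $i$ in $T$, where the root has depth zero, then
$$cost(T)=\sum_{i=1}^n w_i\, d_T(i).$$
A \emph{run} is a set of consecutive items. Integer weights that may be zero are handled by replacing $w_i$ with $n^2w_i+1$.

The \emph{$(\min,+)$ convolution} of $a_0,\ldots,a_N$ and $b_0,\ldots,b_N$ is the sequence with terms $\min_{i+j=k}(a_i+b_j)$. Let $\tau(N)$ bound the time to compute it, where $\tau(N)/N$ is nondecreasing and $\tau(2N)=O(\tau(N))$. An algorithm is \emph{truly subquadratic} if, for some $\epsilon>0$, it handles $n$ integers of absolute value at most $\mu$ in time $n^{2-\epsilon}\lg^{O(1)}(n\mu)$.

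\subsection{History of optimal alphabetic trees}

For binary trees, Gilbert and Moore \cite{gm} gave an $O(n^3)$ dynamic program in 1959, and Knuth \cite{knuth} reduced this to $O(n^2)$ with a monotonicity principle. The algorithms of Hu and Tucker \cite{ht} and of Garsia and Wachs \cite{gw} take time $O(n\lg n)$.

When the order of the leaves is free, Huffman's algorithm handles every $t$. When it is fixed, the case $t\geq3$ has been much harder. Itai \cite{itai} stated a quadratic bound based on an extension of Knuth's principle. However, Gotlieb and Wood \cite{gotwood} showed that the principle fails for multiway trees with weights at the leaves. The quadrangle inequality that underlies it fails already for three unit weights: the optimal costs for one, two and three leaves are $0$, $2$ and $3$, and $2+2>3+0$. The bound that remained is $O(n^3\lg t)$ \cite{gotlieb,vkw}. Extensions of the Hu--Tucker method have been studied for restricted ternary instances \cite{hkt}, and for general ones by Morgenthaler and Hu \cite{mh}, who leave the complexity of their method undetermined. Thus the question is where between $n\lg n$ and $n^3$ the problem lies.

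\subsection{Our results}

We show that the answer is given by $(\min,+)$ convolution.

\begin{theorem}\label{t:main}
Fix $t\geq 3$.
\begin{enumerate}
\item An optimal $t$-ary alphabetic tree for arbitrary positive real weights can be found in time $O(n^2)$, and also in time $O(\tau(n)\lg n)$.
\item There is a truly subquadratic algorithm for optimal $t$-ary alphabetic trees if and only if there is one for $(\min,+)$ convolution.
\end{enumerate}
\end{theorem}

Any convolution algorithm can be used in the first part. For example, \cite{necklaces,williams} give a randomized runtime of $n^2/2^{\Omega(\sqrt{\lg n})}$ for polynomially bounded integer weights. The second part is proved by reductions and assumes no conjecture.

Our use of weights to control depths echoes the correspondence between trees and weights of Bose, Dou\"ieb, Iacono and Langerman \cite{lazy}. In one direction, weights give a tree in which a finger moving from $i$ to $j$ pays the logarithm of the ratio between the weight it passes and $\min(w_i,w_j)$. In the other, every tree is represented by weights that decay geometrically with depth. That correspondence holds up to constant factors, so it cannot identify an exact optimum. We prove a loose analogue of each direction that is strong enough to do so.

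In Section~\ref{s:confine} we show that, in an \emph{optimal} tree, a ratio of the same kind bounds the number of positions that a finger passes on a single level. In Section~\ref{s:construct} this number is used as the state of a dynamic program. The ratios sum to $O(n)$, so the program has only $O(n)$ states. In Section~\ref{s:represent} we go the other way, and choose weights whose optimal trees evaluate a convolution. Section~\ref{s:main} combines the two.

Several of our tools are familiar from the binary case. The view of a tree as an ordered packing of intervals goes back to \cite{gm}. Klawe and Mumey \cite{km} group weights that are within a factor of two, and Larmore and Przytycka \cite{lp} decompose the input along its Cartesian tree. Section~\ref{s:represent} uses the standard device of putting a price on Kraft's inequality.

\subsection{Why more than two children?}

\begin{itemize}
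\item Static trees with several children per node are the natural choice when a node occupies a block of memory, and order-preserving codes are often wanted over more than two letters.
\item The contrast with Huffman coding calls for an explanation. By Theorem~\ref{t:main}, a near-linear analogue of the Hu--Tucker algorithm for even one $t\geq3$ would make $(\min,+)$ convolution truly subquadratic.
\end{itemize}

\section{Weights confine the optimal tree}\label{s:confine}

A \emph{cell of level $d\geq 0$} is an interval $[at^{-d},(a+1)t^{-d})$ with $a$ an integer. A \emph{placement} gives the items disjoint cells inside $[0,1)$, in order from left to right. Its cost is $\sum_i w_i\ell_i$, where $\ell_i$ is the level of the cell of item $i$.

Every tree gives a placement of the same cost. Conversely, a placement marks nodes of the infinite $t$-ary tree. Taking their paths to the root and suppressing nodes with one child gives a tree of no greater cost. The two problems thus have the same optimum. For the rest of this section, fix an optimal placement.

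We define \emph{valleys} recursively, from the weights alone. The run of all items is a valley. Let $V$ be a valley and let $W_V$ be its largest weight. An item of $V$ is \emph{heavy} in $V$ if its weight exceeds $W_V/2$. The maximal nonempty runs of items of $V$ that are not heavy are again valleys, the \emph{children} of $V$.

The \emph{window} of $V$ is the interval between the cell of the item before $V$ and the cell of the item after $V$. If one of these items does not exist, the window extends to $0$ or to $1$. Let $\delta(V)=\min_{i\in V}\ell_i$.

\begin{lemma}\label{l:heavy}
If $v$ is heavy in $V$, then $\ell_v\leq\delta(V)+2$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(V)$ and suppose $\ell_v\geq\delta+3$. Choose $x\in V$ of level $\delta$ such that no item between $v$ and $x$ has level $\delta$. By symmetry, assume $x>v$. Let $c$ be the cell of level $\delta+1$ that contains the cell of $v$.

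Move $x$ to the last of the $t$ cells of level $\delta+1$ inside its own cell. This frees $t-1\geq2$ such cells. Every item strictly between $v$ and $x$ has level at least $\delta+1$, so all of them can be translated by $2t^{-\delta-1}$ to the right. The cell of level $\delta+1$ that follows $c$ is now empty, and we move $v$ to it.

The order is preserved, and only $x$ and $v$ change level. The cost changes by at most $w_x-2w_v<0$, which contradicts optimality.
\end{proof}

\begin{lemma}\label{l:dense}
Any $3t$ consecutive cells of level $\delta(V)$ inside the window of $V$ contain items of total weight at least $W_V$.
\end{lemma}

\begin{proof}
Write $\delta=\delta(V)$. Since $3t$ cells fit in $[0,1)$, we have $\delta\geq1$. Every item that meets the $3t$ cells belongs to $V$, and so lies inside one of them. Suppose that these items have total weight less than $W_V$. Then an item $v\in V$ of weight $W_V$ lies outside the $3t$ cells, by symmetry to their left. Let $c$ be the cell of level $\delta$ that contains the cell of $v$.

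Scale the contents of the $3t$ cells by $1/t$ into the last three of them. The level of each item involved grows by one, and $3t-3\geq2t$ cells are freed. Translate all items between $v$ and the freed cells by $2t\cdot t^{-\delta}$ to the right. This is allowed, as their levels are at least $\delta$. The $2t-1$ cells of level $\delta$ that follow $c$ are now empty. They contain a cell of level $\delta-1$, and we move $v$ to it.

The scaling costs less than $W_V$ and moving $v$ saves at least $W_V$, a contradiction.
\end{proof}

This yields the bound that we need. Define
$$\beta(\omega,W)=\left\lfloor 4t^3\left(1+\frac{\omega}{W}\right)\right\rfloor .$$

\begin{corollary}\label{c:finger}
Let $J$ be an interval inside the window of $V$, and let $\omega$ be the total weight of the items lying in $J$. Then the length of $J$ is at most $\beta(\omega,W_V)\cdot t^{-\delta(V)-2}$.
\end{corollary}

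\begin{proof}
By Lemma~\ref{l:dense}, $J$ contains fewer than $3t(1+\omega/W_V)$ whole cells of level $\delta(V)$. It meets at most two more. Each cell has length $t^2$ in units of $t^{-\delta(V)-2}$, and
$$t^2\left(3t\left(1+\frac{\omega}{W_V}\right)+2\right)\leq 4t^3\left(1+\frac{\omega}{W_V}\right)-1 .$$
\end{proof}

\begin{lemma}\label{l:sum}
Summing over all valleys, $\sum_V w(V)/W_V\leq 2n$.
\end{lemma}

\begin{proof}
The valleys that contain item $i$ form a chain. The smallest of them has $W_V\geq w_i$, and $W_V$ at least doubles from each valley to its parent. Hence item $i$ contributes at most $1+\frac12+\frac14+\cdots=2$.
\end{proof}

\section{Constructing the optimal $t$-ary tree}\label{s:construct}

\subsection{Tables}

Let $r$ and $m$ be integers with $0\leq r<t^2$ and $m\geq 0$. A \emph{packing} of a run into $(r,m)$ gives its items disjoint intervals inside $[r,r+m)$, in order. The interval of item $i$ has length $t^{2-e_i}$ for an integer $e_i\geq0$, and its endpoints are multiples of this length. The cost of the packing is $\sum_i w_ie_i$. Translation by a multiple of $t^2$ preserves all of these conditions. A packing of all items into $(0,t^2)$ is just a placement scaled by $t^2$.

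A \emph{table} of length $L$ for a run is an array $A(r,m)$, with $0\leq r<t^2$ and $0\leq m\leq L$. Each finite entry must be the cost of some packing of the run into $(r,m)$. Entries need not be optimal, and entries out of range are read as $\infty$. If $A$ and $B$ are tables for two adjacent runs, then
$$(A*B)(r,m)=\min_{m_1+m_2=m}\Big\{A(r,m_1)+B\big((r+m_1)\bmod t^2,\,m_2\big)\Big\}$$
is a table for their union. Its length is the sum of the two lengths, and the operation $*$ is associative.

We compute a table $G_V$ of length $\beta(w(V),W_V)$ for each valley $V$, treating children before parents. The heavy items $v_1<\cdots<v_k$ cut $V$ into runs $V_0,\ldots,V_k$, each of which is empty or a child of $V$. We use two kinds of tables.
\begin{itemize}
\item $H_j$ is a table of length $t^2$ for the item $v_j$. Its entry is $e\,w_{v_j}$ if $m=t^{2-e}$ with $e\in\{0,1,2\}$ and $m$ divides $r$. All other entries are $\infty$.
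\item $A_j$ is a table of length $\beta(w(V_j),W_V)$ for the run $V_j$. If $V_j$ is empty, all its entries are zero. Otherwise it is $G_{V_j}$ truncated to this length, which is possible since $W_{V_j}<W_V$.
\end{itemize}
First compute
\begin{equation}\label{e:product}
D_V=A_0*H_1*A_1*\cdots*H_k*A_k .
\end{equation}
Then set $G_V(r,0)=\infty$, and for $m$ decreasing from $\beta(w(V),W_V)$ to $1$ set
\begin{equation}\label{e:scale}
G_V(r,m)=\min\Big\{D_V(r,m),\;\; w(V)+G_V\big(tr\bmod t^2,\,tm\big)\Big\}.
\end{equation}
The second term is also the cost of a packing. Indeed, translate a packing into $(tr\bmod t^2,tm)$ so that it lies in $[tr,tr+tm)$, and scale it by $1/t$. The result lies in $[r,r+m)$, and every $e_i$ has grown by one. Thus $G_V$ is a table for $V$.

\subsection{The tables contain the optimum}

\begin{lemma}\label{l:correct}
Fix an optimal placement, a valley $V$, and an integer $\lambda$ with $0\leq\lambda\leq\delta(V)$. Suppose that the window of $V$, scaled by $t^{\lambda+2}$, is $[y,y+m)$ with $y$ and $m$ integers. Then
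$$G_V(y\bmod t^2,\,m)\leq\sum_{i\in V}w_i(\ell_i-\lambda).$$
\end{lemma}

\begin{proof}
By Corollary~\ref{c:finger} we have $m\leq\beta(w(V),W_V)$, so the entry is in range. We use induction on the valleys, children first, and for each valley downward induction on $\lambda$.

\paragraph{The case $\lambda=\delta(V)$.}
By Lemma~\ref{l:heavy}, each heavy item $v_j$ has $\ell_{v_j}-\lambda\in\{0,1,2\}$. Its scaled cell therefore has integer endpoints, and the corresponding entry of $H_j$ equals $w_{v_j}(\ell_{v_j}-\lambda)$.

Removing these cells from the scaled window leaves $k+1$ intervals with integer endpoints, one for each $V_j$. By Corollary~\ref{c:finger}, applied to $V$, the interval of $V_j$ has length at most $\beta(w(V_j),W_V)$. It is thus in the range of $A_j$. If $V_j$ is empty, the corresponding entry is zero. Otherwise the interval is the scaled window of the valley $V_j$, and $\lambda\leq\delta(V_j)$. By induction the entry is at most $\sum_{i\in V_j}w_i(\ell_i-\lambda)$.

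The sum of these $2k+1$ entries is one of the candidates for $D_V(y\bmod t^2,m)$ in \eqref{e:product}, which proves the claim.

\paragraph{The case $\lambda<\delta(V)$.}
The window scaled by $t^{\lambda+3}$ is $[ty,ty+tm)$. By \eqref{e:scale} and the claim for $\lambda+1$,
$$G_V(y\bmod t^2,m)\leq w(V)+\sum_{i\in V}w_i(\ell_i-\lambda-1)=\sum_{i\in V}w_i(\ell_i-\lambda).$$
\end{proof}

\begin{theorem}\label{t:alg}
An optimal $t$-ary alphabetic tree can be computed in time $O(n^2)$, and in time $O(\tau(n)\lg n)$.
\end{theorem}

\begin{proof}
Let $V$ be the valley of all items. Lemma~\ref{l:correct} with $\lambda=0$ shows that $G_V(0,t^2)$ is at most the optimum. Since $G_V$ is a table, this entry is the cost of a placement, and so it equals the optimum.

To find the valleys, build the Cartesian tree of the weights, with the largest weight at the root, in linear time \cite{gbt}. Each valley is a subtree of it. The heavy items of the valley form a connected top part of this subtree, and its children are the subtrees hanging from that part. All valleys and their weights are thus found in time $O(n)$.

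Put $L_V=w(V)/W_V\geq1$. A valley has $k\leq 2L_V$ heavy items, so the factors in \eqref{e:product} have total length $O(t^3L_V)$. Applying \eqref{e:scale} takes time $O(t^5L_V)$.

Computed directly, a product of tables of lengths $a$ and $b$ takes time $O(t^2ab)$. Hence \eqref{e:product} takes time $O(t^8L_V^2)$, and by Lemma~\ref{l:sum} the total is $O(t^8n^2)$.

Alternatively, fix $r$ and the residue of $m_1$ modulo $t^2$ in the definition of $*$. What remains is an ordinary $(\min,+)$ convolution, in which a sufficiently large number can stand for $\infty$. A product therefore takes $t^4$ convolutions of length $O(a+b)$. Evaluating \eqref{e:product} along a balanced binary tree takes time $O(\tau(\lceil L_V\rceil)\lg n)$. Since $\tau(N)/N$ is nondecreasing, Lemma~\ref{l:sum} bounds the total by $O(\tau(n)\lg n)$.

The placement itself is recovered by tracing back from $G_V(0,t^2)$. Only one entry of each intermediate product is used, and its minimizing $m_1$ is found by a linear scan. The placement is then converted to a tree as in Section~\ref{s:confine}.
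\end{proof}

\section{Convolutions can be represented by weights}\label{s:represent}

We construct weights for which the optimal trees are indexed by the triples of nonnegative integers $(p_1,p_2,p_3)$ with a given sum $N\geq1$. A small perturbation then adds an arbitrary function of each $p_j$ to the cost.

\subsection{The weights}

Let $s=t-2\geq1$ and $\Lambda=16s$. There are eight types of items. Each has a weight $w$, and a number $\sigma$, its \emph{share}, which is used only in the analysis.
$$
\begin{array}{c|cccccccc}
\text{type} & \ty U & \ty P & \ty X & \ty F & \ty Y & \ty Q & \ty R & \ty Z\\ \hline
w & 8s-\frac14 & 6s & 17s & 6s & 18s & 6s & 17s & 17s\\
\sigma & 8s & 8 & -s & 9s & -2s & 9 & -s & -s
\end{array}
$$
Every weight lies between $6s$ and $18s$, and every share is an integer that is at most $9s$. The share $\sigma(I)$ of a run $I$ is the sum of the shares of its items.

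With exponents denoting repetition, a \emph{zone} is the sequence
$$\big(\ty U\,\ty P^s\,\ty X\,\ty F\,\ty Y\,\ty Q^s\,\ty R\big)^N\,\ty U .$$
Each of the $N$ repeated parts is a \emph{period}. Let $h$ be the least integer with $t^h\geq10N+3+2t$, and put $z=t^h-10N-3$. The input is
$$\text{zone}\quad \ty Z^t\quad\text{zone}\quad \ty Z^t\quad\text{zone}\quad \ty Z^{z-2t}.$$
It has $n=O(N)$ items. We call the following four runs \emph{tight}:
$$\ty U\ty P^s,\qquad \ty F\ty Y\ty Q^s,\qquad \ty P^s\ty X\ty F,\qquad \ty Q^s\ty R\ty U .$$
The first has $t-1\geq2$ items and the others have $t$.

\begin{lemma}\label{l:runs}
Every run of at most $t$ items has share at most $\Lambda$, with equality only for the tight runs.
\end{lemma}

\begin{proof}
First take a run inside one zone. It has at most $s+2$ items, so it contains at most one item of type $\ty U$ or $\ty F$. If it contains none, it lies within $\ty P^s\ty X$ or $\ty Y\ty Q^s\ty R$, and its share is at most $9s$. Otherwise let it have $a$ items to the left of that item and $b$ to the right, where $a+b\leq s+1$.

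\paragraph{The run contains $\ty U$.}
If $a=0$, the share is $8s+8b$ for $b\leq s$, and $15s$ for $b=s+1$. It reaches $16s$ only for $b=s$. If $a\geq1$, the share is $7s+9(a-1)+8b\leq16s$, with equality only for $a=s+1$ and $b=0$.

\paragraph{The run contains $\ty F$.}
If $a=b=0$, the share is $9s$. If $a\geq1$ and $b=0$, it is $8s+8(a-1)\leq 16s$, with equality only for $a=s+1$. If $a=0$ and $b\geq1$, it is $7s+9(b-1)\leq 16s$, with equality only for $b=s+1$. If $a,b\geq1$, it is at most $6s+9(a+b-2)<16s$.

\medskip
The four cases of equality are the tight runs. Finally, a run that contains a $\ty Z$ meets at most one zone. Its share is therefore at most $\Lambda-s$.
\end{proof}

\subsection{The optimal trees}

Cutting a tree $T$ at depth $h$ partitions the items into runs, which we call \emph{blocks}. The leaves in the subtree of a node of depth $h$ form one block, of \emph{width} $1$. A leaf of depth $h-j$ with $j\geq1$ is a block by itself, of width $t^j$. The total width $K$ is at most $t^h$. Define
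$$slack(I)=\Lambda\cdot width(I)+\sum_{i\in I}w_i\big(d_T(i)-h-1\big)-\sigma(I).$$
Summing over the blocks gives
\begin{equation}\label{e:slack}
cost(T)=C+\sum_I slack(I)+\Lambda\,(t^h-K),
\end{equation}
where $C=(h+1)\sum_iw_i+\sum_i\sigma_i-\Lambda t^h$ does not depend on $T$.

\begin{lemma}\label{l:slack}
A block has slack $0$ if it is a single $\ty X$, $\ty Y$, $\ty R$ or $\ty Z$ at depth $h$, or a tight run with all its items at depth $h+1$. A single $\ty U$ at depth $h$ has slack $\frac14$. Every other block has slack at least $1$.
\end{lemma}

\begin{proof}
A single item $i$ at depth $h$ has slack $\Lambda-w_i-\sigma_i$. This is $\frac14$ for $\ty U$, and $0$ for $\ty X,\ty Y,\ty R,\ty Z$. For $\ty P$, $\ty F$ and $\ty Q$ it is $10s-8$, $s$ and $10s-9$, each of which is at least $1$. At depth $h-j$ the slack is larger by $\Lambda(t^j-1)-jw_i\geq j(32s-18s)\geq 1$.

Now let $I$ have $k\geq2$ items. They all have depth at least $h+1$. If $u$ of them are deeper than $h+1$, then
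$$slack(I)\geq\Lambda+6su-\sigma(I),$$
with equality when $u=0$. For $k\leq t$ the claim follows from Lemma~\ref{l:runs}, because shares are integers.

For $k>t$, at most $t-1$ items are children of the root of the block, so $u\geq k-t+1$. Write $k=at+b$ with $a\geq1$ and $0\leq b<t$. By Lemma~\ref{l:runs} we have $\sigma(I)\leq16sa+\min(16s,9sb)$. Since $6t\geq16$,
$$\Lambda+6su\geq 16s+6s\big((a-1)t+b+1\big)\geq16sa+6s(b+1).$$
Hence $slack(I)\geq 6s(b+1)-\min(16s,9sb)$. This is at least $2s$ in each of the cases $b=0$, $b=1$ and $b\geq2$.
\end{proof}

\begin{lemma}\label{l:family}
For each triple $p=(p_1,p_2,p_3)$ of nonnegative integers with sum $N$, there is a tree $T_p$ of cost $C+\frac34$. In zone $j$ of $T_p$, the $\ty X$ of each of the first $p_j$ periods has depth $h$, and every later $\ty X$ has depth $h+1$. Every other tree costs at least $C+1$.
\end{lemma}

\begin{proof}
Suppose $cost(T)<C+1$. By \eqref{e:slack} and Lemma~\ref{l:slack}, we have $K=t^h$, and every block is a tight run or a single $\ty U,\ty X,\ty Y,\ty R$ or $\ty Z$ at depth $h$. In particular, each $\ty Z$ is a block, and each zone is partitioned separately.

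Read a zone from left to right. A block that starts at a $\ty U$ is either $\ty U\ty P^s$ or the single $\ty U$. In the first case the remaining blocks of the period are forced:
$$[\ty U\ty P^s]\;[\ty X]\;[\ty F\ty Y\ty Q^s]\;[\ty R].$$
The next block again starts at a $\ty U$. In the second case the following blocks are forced:
$$[\ty U]\quad[\ty P^s\ty X\ty F]\;[\ty Y]\;[\ty Q^s\ty R\ty U].$$
The last three end just after a $\ty U$, and so they must repeat until the zone ends. If a block starts at the final $\ty U$ of the zone, only the second case is possible.

Thus zone $j$ consists of $p_j$ periods of the first kind, for some $0\leq p_j\leq N$, then one single $\ty U$, and then $N-p_j$ repetitions of the last three blocks above. It has total slack $\frac14$, and its number of blocks is
$$4p_j+1+3(N-p_j)=3N+1+p_j .$$
It follows that $K=9N+3+p_1+p_2+p_3+z$. This equals $t^h$ exactly when $p_1+p_2+p_3=N$.

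Conversely, given such a triple, attach the $t^h$ blocks in order to the bottom nodes of the complete $t$-ary tree of depth $h$. This is the tree $T_p$. Its cost is $C+\frac34$ by \eqref{e:slack}, and the depths of its items of type $\ty X$ are as stated.
\end{proof}

\begin{theorem}\label{t:hard}
Let $f_1,f_2,f_3$ map $\{0,\ldots,N\}$ to integers of absolute value at most $\mu$, where $\mu\geq1$. In time $O(N)$ one can compute $O(N)$ positive integer weights of size $O(\mu N^2)$, and a number $C'$, such that the optimal $t$-ary alphabetic tree has cost
$$C'+\min_{p_1+p_2+p_3=N}\big\{f_1(p_1)+f_2(p_2)+f_3(p_3)\big\}.$$
\end{theorem}

\begin{proof}
Let $M=12\mu Nn+1$. Multiply all the weights above by $4M$, which makes them integers. By Lemma~\ref{l:family}, the trees $T_p$ now have a common cost, and every other tree costs at least $M$ more.

Next add $f_j(k-1)-f_j(k)$ to the weight of the $\ty X$ in period $k$ of zone $j$, for all $j$ and $k$. The weights remain positive. Depths are less than $n$, so the cost of any tree changes by at most $3N\cdot2\mu\cdot n<M/2$. An optimal tree is therefore still one of the $T_p$. For $T_p$, the additions in zone $j$ contribute
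$$(h+1)\sum_{k=1}^{N}\big(f_j(k-1)-f_j(k)\big)-\sum_{k=1}^{p_j}\big(f_j(k-1)-f_j(k)\big)
= h f_j(0)-(h+1)f_j(N)+f_j(p_j).$$
Only the last term depends on $p$.
\end{proof}

\section{Proof of main theorem}\label{s:main}

We use one published reduction. The \emph{convolution test} is given three integer sequences $a,b,c$ indexed by $0,\ldots,N$. It asks whether $a_i+b_j\geq c_{i+j}$ for all $i,j$ with $i+j\leq N$. Up to a change of sign, this is the problem \textsc{MaxConv UpperBound}.

\begin{theorem}[Cygan, Mucha, W\k{e}grzycki and W\l{}odarczyk \cite{cygan}]\label{t:cygan}
If the convolution test has a truly subquadratic algorithm, then so does $(\min,+)$ convolution.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The first part is Theorem~\ref{t:alg}. We prove the two directions of the second part separately.

\paragraph{Fast convolution gives fast trees.}
Suppose the weights are integers that are at most $\mu$. There are at most $n$ valleys, since each item is heavy in exactly one. In each valley the second term of \eqref{e:scale} can be applied only $O(\lg n)$ times in succession, as it multiplies $m$ by $t$. Hence all finite table entries have $O(\lg(n\mu))$ bits. With a truly subquadratic convolution algorithm, the algorithm of Theorem~\ref{t:alg} is thus truly subquadratic.

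\paragraph{Fast trees give fast convolution.}
Given an instance of the convolution test, apply Theorem~\ref{t:hard} with
$$f_1(p)=a_p,\qquad f_2(p)=b_p,\qquad f_3(p)=-c_{N-p}.$$
The optimal tree has cost $C'+\min_{i+j\leq N}(a_i+b_j-c_{i+j})$. The answer to the test is yes exactly when this cost is at least $C'$. A truly subquadratic algorithm for trees therefore gives one for the test, and Theorem~\ref{t:cygan} completes the proof.
\end{proof}

\section{Limitations}

Our bounds are for fixed $t$. The direct algorithm takes time $O(t^8n^2)$, and we have not tried to reduce the dependence on $t$. Also, Theorem~\ref{t:cygan} does not preserve the exponent. The problem to which our equivalence is tight in the lower direction is the convolution test, and in the upper direction it is the full convolution.

Our trees have weights only at the leaves. If the keys in the internal nodes are weighted as well \cite{gotlieb,vkw}, Theorem~\ref{t:hard} still applies, but the algorithm does not. The proofs of Lemmas~\ref{l:heavy} and~\ref{l:dense} translate whole subtrees along a level, and this changes the depths of the keys between them. We leave open whether that more general problem can be solved in quadratic time.

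\end{document}
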